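# Matching convergence bounds for Moran, Pólya and Ehrenfest chains from arbitrary starting points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khare and Mukherjee used stochastic monotonicity to bound the distance to stationarity, from any starting point, of the multi-allele Moran model and of Pólya and Ehrenfest urn chains. They asked for matching upper and lower bounds. We give such bounds with absolute constants. For the urn chains and the standard Moran model, an explicit function of the starting point determines the mixing time to within a bounded number of relaxation times, uniformly in all parameters. For the Moran model with $N$ individuals, $d$ species and any irreducible mutation matrix, the distance falls from $1-\varepsilon$ to $\varepsilon$ in $O(N\tau\log(1/\varepsilon))$ steps from every starting point, where $\tau$ is the mixing time of the lazy mutation chain. Neither monotonicity nor reversibility is assumed. We locate this transition to within $O(N\tau\log d)$ steps, and show that for general mutation it can occur long after every sample of fixed size has mixed.

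## 1. Introduction

A Markov chain that models a population starts from one particular configuration, and one wants to know how long it takes to forget it. For a kernel $K$ with stationary law $\pi$, write
$$\delta_x(n)=\|K^n_x-\pi\|_{\rm TV},\qquad t_x(\varepsilon)=\min\{n:\delta_x(n)\le\varepsilon\}.$$
A sequence of chains has a *cutoff* from $x$ if $t_x(\varepsilon)/t_x(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.

Khare and Mukherjee [11, Theorem 2.1] considered monotone chains on a finite partially ordered set in which any two states $x,y$ have a common upper or lower bound $z(x,y)$. Given a strictly monotone eigenfunction $f$ with eigenvalue $\lambda\in(0,1)$, they proved
$$\frac{\lambda^n|f(x)|}{2\max|f|}\le\delta_x(n)\le\frac{\lambda^n}{c_1}\,\mathrm E|f(x)+f(Y)-2f(z(x,Y))|, \tag{1.1}$$
where $Y\sim\pi$ and $c_1$ is the least increment of $f$ along the order. They applied this to Pólya and Ehrenfest urns, and to Moran models whose mutation matrix satisfies a monotonicity condition. In these examples the lower bound certifies only a bounded number of relaxation times, while the upper bound typically requires about $\log N$ of them. Closing this gap is posed as a goal in [11, Section 4].

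Several cases are understood.

- Khare and Zhou [12] found the spectra of the reversible models and sharp chi-square bounds from special starting points. See [8, 16] for further results on Ehrenfest urns.
- For a related Moran model in continuous time, Corujo [4] proved cutoff under parent-independent mutation from a population of one species, and a lower bound under more general mutation.
- Barbour, Brightwell and Luczak [2] proved cutoff for density dependent jump processes. In the present setting, this corresponds to a fixed number of species, a fixed mutation matrix, and a start macroscopically far from equilibrium.
- Pedrotti and Salez [17] bound the mixing window of a general process through a Poincaré constant for its nonstationary laws. Their theorem does not locate the window, and we know of no suitable estimate of that constant under general mutation.

Here the population size, the number of species, the mutation mechanism and the starting point may all vary together. There are two main results.

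For **every irreducible mutation matrix**, Theorem 3.4 gives
$$t_x(\varepsilon)-t_x(1-\varepsilon)\le CN\tau\log(1/\varepsilon)$$
for the Moran chain, with an absolute constant $C$. It also locates the window to within $O(N\tau\log d)$. For fixed $d$, there is a worst-case cutoff exactly when $N$ times the spectral gap of the mutation matrix diverges.

For **all the reversible models** of [11], Theorem 3.9 gives
$$1-C\Phi_x(\lambda^n)^{-1/8}\le\delta_x(n)\le C\Phi_x(\lambda^n)^{1/2},$$
where
$$\Phi_x(\rho)=L\sum_{i=1}^d\frac{\rho^2(u_i-p_i)^2}{p_i+\rho u_i}+\rho^4\sum_{i=1}^d\min(1,Lp_i). \tag{1.2}$$
Here $u=x/N$, $p$ is the vector of stationary mean frequencies, and $L$ is an explicit effective population size. The first term measures the displacement of the mean. The second reflects the time needed to build up stationary fluctuations. Caddeo and Lubetzky [3] established a similar competition between means and correlations for the noisy voter model with a fixed number of colors on graphs of subexponential growth.

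As an example, take Hubbell's local community, the leading example of [11], with immigration probability $m_0$ and $d$ equally abundant species in the metacommunity. Then $\lambda=1-m_0/N$ and $L\asymp1+Nm_0$. Suppose $d\le L$. Up to an error $O(N/m_0)$, the mixing time is
$$\frac N{2m_0}\log(Ld)\ \text{ from a single species},\qquad \frac N{4m_0}\log d\ \text{ from equal counts}.$$
In both cases the upper bound from (1.1) is about $(N/m_0)\log N$.

Section 2 proves a general theorem based on samples from the population. Section 3 treats the three families of chains, and Section 4 discusses what remains open. The Appendix contains the polynomial estimates and a counterexample. Throughout, $N,d\ge2$, and $C,c$ denote positive absolute constants that may change from line to line.

## 2. Convergence through sampling statistics

### 2.1. Background

The data in (1.1) cannot determine a mixing time. Let $K$ be the Ehrenfest chain that moves one ball at a time to one of two equally likely urns, so that $\lambda=1-1/N$. Put $K'_x=\lambda\,1_{\{x\}}+(1-\lambda)\pi$. Both chains are monotone, with the same $\pi$, $f$ and $\lambda$. From an extreme state, $K$ mixes in about $\frac12N\log N$ steps [7], while $K'$ mixes in $O(N)$ steps. Matching bounds therefore need further structure, which we describe through samples.

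Let $\mathcal X_N^d=\{x\in\mathbb N_0^d:\sum x_i=N\}$ and $[d]=\{1,\dots,d\}$. For $g:[d]^r\to\mathbb R$, let $S_rg(x)$ be the mean of $g$ over ordered samples of size $r$ drawn without replacement from the population $x$. For real $r\ge0$, let $\mathcal G(r)$ be the set of convex combinations
$$\sum_{k=0}^N c_kS_kg_k,\qquad 0\le g_k\le1,\qquad\sum_k kc_k\le r.$$
These are the acceptance probabilities of tests that inspect at most $r$ individuals on average. The class $\mathcal G(N)$ consists of all functions with values in $[0,1]$.

For probability vectors put $\Delta(q,q')=\sum_i(q_i-q_i')^2/(q_i+q_i')$, with $0/0=0$. This function is jointly convex and does not increase when a stochastic matrix is applied to both arguments.

We use the standard second moment bound behind Wilson's method [20], [13, Section 7.3].

**Lemma 2.1.** *If $F$ has variance at most $V$ under each of $\mu,\nu$, and its two means differ by $b$, then $b^2\le(4V+b^2)\|\mu-\nu\|_{\rm TV}$.*

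*Proof.* Center $F$ at the midpoint of its means. By Cauchy–Schwarz,
$$b^2\le\int F^2\,d(\mu+\nu)\cdot2\|\mu-\nu\|_{\rm TV}\le(4V+b^2)\|\mu-\nu\|_{\rm TV}.\qquad∎$$

### 2.2. Matching bounds: General result

We first apply the lemma to the optimal test at a later time.

**Proposition 2.2.** *Let $K$ be any Markov kernel with $\delta_x(n)\to0$. Put $V(m)=\sup_{n,B}\operatorname{Var}_xK^m(X_n,B)$, where $B$ ranges over measurable sets. Then*
$$\delta_x(n+m)^2\,(1-\delta_x(n))\le4V(m)\,\delta_x(n).$$

*Proof.* Choose $B$ attaining $\delta_x(n+m)$, and let $F=K^m(\cdot,B)$. Its means under $K_x^n$ and $\pi$ differ by $\delta_x(n+m)$. Both variances are at most $V(m)$, the second by passage to the limit. Apply Lemma 2.1. ∎

**Remark.** In the setting of (1.1), let $\varrho(y,z)$ be the least total variation of $f$ along a path from $y$ to $z$ whose consecutive states are comparable. Assume only that such paths exist. The coupling of [11] and the triangle inequality give $\|K_y^m-K_z^m\|_{\rm TV}\le\lambda^m\varrho(y,z)/c_1$. This contains the upper bound in (1.1). Summing the variances of martingale increments also gives
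$$V(m)\le\frac{\lambda^{2m}}{c_1^2(1-\lambda^2)}\max_y\mathrm E_y\varrho(y,X_1)^2.$$
In our examples this prefactor grows with $N$. The next theorem replaces it by a constant.

**Theorem 2.3.** *Let $K$ be a kernel on $\mathcal X_N^d$, and write $\mu_n=\mathrm E_xX_n/N$. Suppose that $A,w\ge1$ and $1\le L\le N$ satisfy the following for all $x$ and $n$.*

*(a) $K^m\mathcal G(N)\subset\mathcal G(ALe^{-m/w})$ for $m\ge w$.*

*(b) $\operatorname{Var}_xF(X_n)\le Ar/L$ for all $r\ge0$ and $F\in\mathcal G(r)$.*

*(c) $\operatorname{Var}_x\langle X_n/N,v\rangle\le A\mu_n(v^2)/L$ for all $v\in\mathbb R^d$.*

*Then the chain converges to a unique stationary law $\pi$. With $p=\mathrm E_\pi X/N$ and $\Delta_n=\Delta(\mu_n,p)$, we have for $m\ge w$*
$$\delta_x(n+m)^2(1-\delta_x(n))\le4A^2e^{-m/w}, \tag{2.1}$$
$$\delta_x(n)\ge\frac{L\Delta_n}{L\Delta_n+4A},\qquad \delta_x(n+m)^2\le CA^2e^{-m/w}(L\Delta_n+d). \tag{2.2}$$

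*Proof.* A function in $\mathcal G(r)$ has oscillation at most $r$, so (a) gives convergence. Conditions (b) and (c) then hold under $\pi$ too. By (a) and (b), $V(m)\le A^2e^{-m/w}$, which proves (2.1).

For the lower bound take $v=(\mu_n-p)/(\mu_n+p)$. The means of $\langle X/N,v\rangle$ differ by $\Delta_n$, and both variances are at most $A\Delta_n/L$. Lemma 2.1 applies.

For the upper bound let $\mathrm{he}(q,q')=\|\sqrt q-\sqrt{q'}\|_2\le\Delta(q,q')^{1/2}$. Samples of size $k$ with and without replacement differ by at most $dk/N$ in total variation [6, Theorem 4]. Also $\|q^{\otimes k}-q'^{\otimes k}\|_{\rm TV}\le\sqrt k\,\mathrm{he}(q,q')$. Thus, for $F\in\mathcal G(r)$,
$$|F(y)-F(z)|\le2dr/N+\sqrt r\,\mathrm{he}(y/N,z/N).$$
By (c),
$$\mathrm E_x\,\mathrm{he}(X_n/N,\mu_n)^2\le\sum_i\operatorname{Var}_x(X_{n,i}/N)/\mu_n(i)\le Ad/L,$$
and likewise under $\pi$. Taking $r=ALe^{-m/w}$ gives
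$$\delta_x(n+m)\le2dr/N+\sqrt r\,\big(\sqrt{\Delta_n}+2\sqrt{Ad/L}\big).$$
Since $\delta_x\le1$, the first term may be replaced by its square root. Now use $L\le N$. ∎

## 3. Applications

### 3.1. The Moran process with arbitrary mutation

At each step, choose individuals $i$ and $j$ independently and uniformly. If $j$ has species $\xi_j$, replace $i$ by an individual whose species has law $M(\xi_j,\cdot)$. We assume only that $M$ is irreducible, and write $p$ for its stationary law. Put $\bar M=(I+M)/2$ and
$$\tau=\min\{k\ge1:\max_i\|\bar M^k(i,\cdot)-p\|_{\rm TV}\le\tfrac14\},$$
$$L=\max(1,N/\tau),\qquad\ell=16N\tau,\qquad\omega=29/32.$$

Define a kernel $K_r$ on $[d]^r$ by the following moves.

- For each ordered pair $a\ne b$, with probability $N^{-2}$, replace $z_a$ by a draw from $M(z_b,\cdot)$. Call this a *copy*.
- For each $a$, with probability $(N-r+1)/N^2$, replace $z_a$ by a draw from $M(z_a,\cdot)$.
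- With the remaining probability $1-r/N$, do nothing.

The following consistency property is classical for neutral models; compare [9].

**Lemma 3.1.** *$KS_rg=S_rK_rg$. In particular, $\mu_n=(x/N)K_1^n$, where $K_1=(1-1/N)I+M/N$.*

*Proof.* Let $\xi$ and $\xi^*$ list the species before and after a step. Let $J$ be an independent uniform tuple of $r$ distinct individuals. If $i\in J$ and $j\notin J$, obtain $J'$ by replacing $i$ with $j$. Otherwise put $J'=J$. By symmetry, $J'$ is uniform given the positions of $i$ and $j$ in $J$. Hence
$$Z=\xi_{J'}\text{ is a uniform sample, and given }Z,\ \ Z'=\xi^*_J\text{ has law }K_r(Z,\cdot).\qquad∎ \tag{3.1}$$

To verify (a), we trace lineages backward and discard those that have forgotten their ancestor. Such arguments are familiar for parent-independent mutation [5, 18]. For general $M$ we use a minorization of the kind studied in [1]: for some probability vector $\nu$,
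$$\bar M^{8\tau}(i,\cdot)\ge\nu/8\qquad\text{for all }i. \tag{3.2}$$
To prove it, put $W=\bar M^{4\tau}$, whose rows are within $1/16$ of $p$. Call $(i,j)$ poor if $W_{ij}<p_j/2$. For each $i$, the poor $j$ have $p$-mass at most $1/8$. By Markov's inequality, the set $B$ of those $j$ whose poor $i$ have mass at most $1/4$ satisfies $p(B)\ge1/2$. For $j\in B$ and any $k$, we have $(W^2)_{kj}\ge(\frac34-\frac1{16})p_j/2\ge p_j/4$. Take $\nu=p(\cdot\mid B)$.

**Proposition 3.2.** *Let $r\le N/2$, and let $g:[d]^r\to[0,1]$ depend on $k$ coordinates. Then $K_r^mg$ is an average of $[0,1]$-valued functions that depend, on average, on at most $\omega^{\lfloor m/\ell\rfloor}k$ coordinates. Moreover, condition (a) holds with $A=3$ and $w=11\ell$.*

*Proof.* Replace the second kind of move by a *mark* at $a$, which has probability $2(N-r+1)/N^2\ge1/N$ and applies $\bar M$ to $z_a$. This describes the same kernel, since the total probability of copies and marks is at most $2r/N\le1$.

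Condition on the copies and marks in $\ell$ steps, and trace the $k$ coordinates backward. They split into families according to their ancestor at time zero. Given the initial state, the final species of different families are independent.

Suppose a family has one member and its lineage carries at least $8\tau$ marks. Its transition matrix is a product of the commuting matrices $M$ and $\bar M$. By (3.2), an independent coin of probability $1/8$ lets us generate its final species without looking at the ancestor. In that event discard the ancestor. Given the coins too, the expectation of $g$ depends only on the remaining ancestors.

Share a unit charge for each remaining ancestor equally among its family. Every coordinate has charge at most $1$. If its lineage has at least $8\tau$ marks, its expected charge is at most $\max(\frac12,\frac78)$. The number of marks on a lineage is binomial with mean at least $16\tau$. By Chebyshev's inequality, it is at least $8\tau$ with probability at least $3/4$. The expected total charge is therefore at most $\omega k$. Tracing backward never increases the number of ancestors, so iteration proves the first assertion.

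For any $r\le N$, a set of $k$ lineages loses one member in a step with probability $k(k-1)/N^2$. If $1+b_m$ is the expected number after $m$ steps, Jensen's inequality gives $b_{m+1}\le b_m-b_m^2/N^2$. Thus $b_m\le N^2/m$, and
$$K^\ell\mathcal G(N)\subset\mathcal G(1+N/(16\tau))\subset\mathcal G(2L).$$
For integers $r>N/2$ we have $1+N/16\le\omega r$. Together with the first assertion, this gives $K^\ell\mathcal G(r)\subset\mathcal G(\omega r)$ for every $r$. Since $K\mathcal G(r)\subset\mathcal G(r)$ and $\omega\le e^{-1/11}$, condition (a) follows. ∎

The same argument with $r=1$ shows that $K_1^m$ is a mixture of a matrix with identical rows and a stochastic matrix, the latter having weight $\omega^{\lfloor m/\ell\rfloor}$. By convexity, for any law $\mu$ on $[d]$,
$$\Delta(\mu K_1^m,p)\le\omega^{\lfloor m/\ell\rfloor}\Delta(\mu,p),\qquad \operatorname{Var}_\mu(K_1^mv)\le\omega^{\lfloor m/\ell\rfloor}\mu K_1^m(v^2). \tag{3.3}$$

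The next estimate is the main step. Its proof bounds the total variance created by mutation, over all times, by a multiple of the variance of a single sample.

**Proposition 3.3.** *Conditions (b) and (c) hold with an absolute constant $A$.*

*Proof.* Fix $1\le r\le N/2$. For a function $h$ on $[d]^r$ and a step from $y$ to $y'$, use the notation of Lemma 3.1 to write $S_rh(y')-S_rh(y)=V_1+V_2$, where
$$V_1=\mathrm E_J[h(\xi_J^*)-h(\xi_{J'})],\qquad V_2=\mathrm E_J[h(\xi_{J'})-h(\xi_J)].$$
The integrand of $V_1$ vanishes unless $i\in J$. Cauchy–Schwarz and (3.1) give
$$\mathrm EV_1^2\le\frac rN\mathrm E(h(Z')-h(Z))^2\le\frac{2r}N\mathrm E\operatorname{Var}(h(Z')\mid Z). \tag{3.4}$$
The last step holds because, given $Z$, the event $Z'=Z$ has probability at least $1/2$.

Next, $V_2=b_j-b_i$, where $b_i=\operatorname{Cov}_J(h(\xi_J),1_{i\in J})$. Since $\sum b_i=0$, we have $\mathrm EV_2^2=\frac2N\sum b_i^2$. Suppose $h$ depends only on $k$ coordinates, say the first $k$. Conditioning on $J_1,\dots,J_k$ gives
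$$\sum_ib_i^2=\operatorname{Cov}_J\Big(h,\sum_{a\le r}b_{J_a}\Big)=\frac{N-r}{N-k}\operatorname{Cov}_J\Big(h,\sum_{a\le k}b_{J_a}\Big)\le\Big(\operatorname{Var}_J(h)\,\frac kN\sum_ib_i^2\Big)^{1/2}.$$
Therefore
$$\mathrm EV_2^2\le\frac{2k}{N^2}\operatorname{Var}_Jh(\xi_J). \tag{3.5}$$

Let $(Z_m)$ be the chain $K_r$ started from a sample of $x$. By Lemma 3.1, $Z_m$ has the law of a sample of $X_m$, and $S_rK_r^{n-m}g(X_m)$ is a martingale in $m$. The variance of its $m$th increment is at most $2\mathrm EV_1^2+2\mathrm EV_2^2$, computed with $h=K_r^{n-m}g$. The conditional variances in (3.4) belong to the martingale $K_r^{n-m}g(Z_m)$, so their expectations sum to $\operatorname{Var}g(Z_n)$. Hence
$$\operatorname{Var}_xS_rg(X_n)\le\frac{4r}N\operatorname{Var}g(Z_n)+2\sum_{m=1}^n\mathrm EV_{2,m}^2. \tag{3.6}$$

Suppose $0\le g\le1$. The quantity $\mathrm EV_2^2$ is convex in $h$, so Proposition 3.2 and (3.5) bound (3.6) by
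$$\frac rN+\frac r{N^2}\sum_{m\ge0}\omega^{\lfloor m/\ell\rfloor}\le\frac{Cr\tau}N.$$
If $r>N/2$ or $\tau>N$, use instead that the variance is at most $1/4$. In all cases it is at most $Cr/L$. Convexity of the variance gives (b).

For (c), take $r=1$ and $g=v$. By (3.3), (3.5) and $\mu_{n-1}\le2\mu_n$,
$$\mathrm EV_{2,m}^2\le\frac2{N^2}\operatorname{Var}_{\mu_{m-1}}(K_1^{n-m}v)\le\frac4{N^2}\omega^{\lfloor(n-m)/\ell\rfloor}\mu_n(v^2).$$
Thus (3.6) is at most $C\tau\mu_n(v^2)/N$. The variance is also at most $\mu_n(v^2)$ by Jensen's inequality. ∎

#### 3.1.1. Bounds on total variation distance

**Theorem 3.4.** *For any irreducible $M$ and any $x\in\mathcal X_N^d$, put*
$$T_x=\min\{n:\Delta((x/N)K_1^n,p)\le1/L\}.$$
*For $0<\varepsilon\le1/4$,*
$$t_x(\varepsilon)-t_x(1-\varepsilon)\le CN\tau\log(1/\varepsilon), \tag{3.7}$$
$$T_x-CN\tau\log(1/\varepsilon)\le t_x(1-\varepsilon)\le t_x(\varepsilon)\le T_x+CN\tau\log(d/\varepsilon). \tag{3.8}$$
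*In particular, there is a cutoff from $x$ whenever $t_x(1/4)/(N\tau)\to\infty$.*

*Proof.* Theorem 2.3 applies with $w=176N\tau$. Take $n=t_x(1-\varepsilon)$ in (2.1) to obtain (3.7). Take $n=T_x$ in (2.2) for the upper bound in (3.8). If $n=T_x-1-m\ge0$, then (3.3) gives $L\Delta_n\ge\omega^{-\lfloor m/\ell\rfloor}$, and the lower bound in (2.2) completes the proof. ∎

The order of (3.7) is attained when $d=2$ and all entries of $M$ equal $1/2$, by [7]. Section 3.3 shows that the term $\log d$ in (3.8) is also necessary.

**Corollary 3.5.** *Fix $d$, let $N\to\infty$, and let the irreducible matrix $M$ depend arbitrarily on $N$. Let $\gamma$ be the minimum of $1-\operatorname{Re}z$ over eigenvalues $z\ne1$ of $M$. The worst-case mixing times $\max_xt_x(\varepsilon)$ have a cutoff if and only if $N\gamma\to\infty$.*

*Proof.* We first show $1/\gamma\le\tau\le C_d/\gamma$. The matrix $\bar M$ has a nontrivial eigenvalue of modulus at least $1-\gamma/2$. So $(1-\gamma/2)^\tau\le1/2$, which gives the first inequality. All its nontrivial eigenvalues have squared modulus at most $1-\gamma/2$. Hence, for some $k\le C_d/\gamma$, the matrix $B=\bar M^k-\mathbf1p$ has spectral radius at most $1/(10d)$. Its powers have row-sum norm at most $2$, so Cayley–Hamilton gives $\|B^d\|\le2(e^{1/10}-1)$. Thus $\tau\le dk$.

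The matrix $K_1$ has a nontrivial eigenvalue of modulus at least $1-\gamma/N$. Consequently
$$\max_x\delta_x(n)\ge\max_x\|\mu_n-p\|_{\rm TV}\ge\tfrac12(1-\gamma/N)^n.$$
If $N\gamma\to\infty$, then $L\to\infty$. Since $\Delta_n\ge2\|\mu_n-p\|_{\rm TV}^2$, we get $\max_xT_x/(N\tau)\to\infty$, and Theorem 3.4 gives cutoff.

If $N\gamma$ is bounded along a subsequence, so is $L$, and (a) gives $\max_xt_x(1/4)=O(N/\gamma)$. The display gives $\max_xt_x(\varepsilon)\ge c(N/\gamma)\log(1/(2\varepsilon))$ for large $N$, which excludes cutoff. ∎

One might hope to sharpen (3.8) by supplementing the mean with finitely many higher moments, as (1.2) does. The following example, proved in the Appendix, shows the obstacle.

**Proposition 3.6.** *There is a sequence of Moran chains with symmetric $M$ for which $\max_xt_x(1/2)/(N\tau)\to\infty$, although the following holds. For all fixed $k$ and $B$, after $O(N\tau)$ steps from any start, a sample of size $k$ is within $(Nd)^{-B}$ of its stationary law in total variation.*

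### 3.2. Sequential Pólya urn models

Urn $i$ has weight $\alpha_i=\theta p_i>0$, where $\sum p_i=1$. A *Pólya draw* from configuration $y$ adds a ball to urn $i$ with probability proportional to $\alpha_i+y_i$. Fix $1\le s\le N$. The three chains are as follows.

- The *down–up* chain removes $s$ uniformly chosen balls, then makes $s$ draws.
- The *up–down* chain performs these operations in the opposite order.
- The *level* chain marks $s$ uniformly chosen balls, makes $s$ draws, then removes the marked balls.

Hubbell's community is the down–up chain with $s=1$. The standard Moran model, with $M=(1-m_0)I+m_0\mathbf1p$, is the level chain with $s=1$ and $\theta=Nm_0/(1-m_0)$.

Let $\pi_m$ be the law of $m$ draws from empty urns, so that $\pi=\pi_N$. From now on put
$$L=\frac{N(\theta+1)}{N+\theta},\qquad L_0=\frac{N\theta}{N+\theta},\qquad D=\sum_i\min(1,Lp_i).$$
Then $1\le D\le L\le\min(N,\theta+1)$ and $L-1\le L_0\le L$.

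We recall the spectral structure from [12]. Write $a_{[k]}$ and $a_{(k)}$ for falling and rising factorials. Let $S_{m,r}$ be the kernel that keeps $r$ of $m$ balls, and let $U_{r,m}$ add $m-r$ balls by Pólya draws. By exchangeability, they are adjoint with respect to $\pi_m$ and $\pi_r$. On polynomials of degree $k$, they multiply leading terms by $r_{[k]}/m_{[k]}$ and $(\theta+m)_{(k)}/(\theta+r)_{(k)}$, respectively.

Let $\mathcal H_k^m$ be the space of polynomials of degree at most $k$ that are $\pi_m$-orthogonal to those of lower degree. The two kernels map these spaces to one another. Their product, in either order, acts in degree $k$ as
$$\beta_k(r,m)=\prod_{j=0}^{k-1}\frac{(r-j)(\theta+m+j)}{(m-j)(\theta+r+j)}. \tag{3.9}$$
Put $Q_r=S_{N,r}U_{r,N}$ and $\mathcal H_k=\mathcal H_k^N$.

**Proposition 3.7.** *For each of the three chains, $K^n$ is a convex combination of $Q_0,\dots,Q_N$. The eigenvalues $\lambda_k$ of $K$ on $\mathcal H_k$ are nonnegative and nonincreasing. With $\lambda=\lambda_1$, they satisfy $\lambda_k\le\lambda^k$ and $\lambda_{2k}\le\lambda_k^2$.*

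*Proof.* Comparing off-diagonal entries gives a commutation relation of the type used in [10]:
$$U_{m,m+1}S_{m+1,m}=b_mS_{m,m-1}U_{m-1,m}+(1-b_m)I,\qquad b_m=\frac{m(\theta+m-1)}{(m+1)(\theta+m)}.$$
So any product of up and down steps from level $N$ to itself is a mixture of the $Q_r$, with weights depending on $\alpha$ only through $\theta$.

For the level chain, condition on the unmarked balls $z$. The kernel from marked to new balls is $\lim_{m\to\infty}U_{s,m}S_{m,s}$ for the weights $\alpha+z$. It therefore keeps a random number of marked balls and redraws the rest. The law of that number does not depend on $z$. This proves the first assertion for all three chains.

The down–up and up–down eigenvalues are $\beta_k(N-s,N)$ and $\beta_k(N,N+s)$. They are log-concave in $k$ by (3.9). For the level chain, the kept and new balls are independent given the current state, so leading terms give
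$$\lambda_k=\sum_j\binom kj\frac{(N-s)_{[j]}}{N_{[j]}}\frac{s_{[k-j]}}{(N+\theta)_{(k-j)}}.$$
By Walkup's theorem [19], binomial convolution preserves the class of nonnegative log-concave sequences without internal zeros. Thus this sequence is log-concave too. The inequalities follow from $\lambda_0=1\ge\lambda_1$. ∎

Define $h_k(x)=\sup\{H(x)^2:H\in\mathcal H_k,\ \mathrm E_\pi H^2=1\}$. Since $\operatorname{Var}_\pi\langle X/N,v\rangle=\operatorname{Var}_p(v)/L$, we have
$$h_1(x)=L\sum_i(u_i-p_i)^2/p_i,\qquad u=x/N.$$
The following estimates are proved in the Appendix.

**Proposition 3.8.** *(i) For $2\le k\le\min(N/2,\theta)$,*
$$h_k(x)\le C^k\max_{0\le j\le k/2}D^j(1+h_1(x))^{k-2j},$$
*where the maximum is over integers $j$.*

*(ii) Suppose $d=2q$, $L_0p_i\ge1$ for all $i$, and $L_0$ exceeds a sufficiently large absolute constant. There is $H\in\mathcal H_2$ with $\mathrm E_\pi H^4\le Cq^2$ and $H(x)\le2h_1(x)-q/4$ for all $x$.*

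#### 3.2.1. Bounds on total variation distance

**Theorem 3.9.** *For each of the three chains, all parameters, all $x$ and all $n$,*
$$1-C\Phi_x(\lambda^n)^{-1/8}\le\delta_x(n)\le C\Phi_x(\lambda^n)^{1/2},$$
*where $\Phi_x$ is defined in (1.2).*

*Proof.* Put $\rho=\lambda^n$, which we may assume positive. Write $\Phi_x(\rho)=\Psi(\rho)+\rho^4D$. Write $K^n=\mathrm EQ_R$ and $\sigma_r=\beta_1(r,N)$. By (3.9), $\sigma_1=1/L$, and $\beta_2(r,N)\ge\sigma_r^2/3$ for $r\ge2$. Hence
$$\mathrm E\sigma_R=\rho,\qquad\mathrm E[\sigma_R^2;R\ge2]\le3\lambda_2^n\le3\rho^2. \tag{3.10}$$

*Upper bound.* Fix $r\ge1$ and put $\sigma=\sigma_r$. We claim that
$$\|Q_r(x,\cdot)-\pi\|_{\rm TV}^2\le C\psi,\qquad\psi=\Psi(\sigma)+1_{r\ge2}\,\sigma^4D. \tag{3.11}$$
We may assume that $\psi$ is below a small absolute constant. If $r\ge2$, then $\sigma\le1/2$. Since $\sigma\ge\max\{r/N,r/(r+\theta)\}$, this gives $r\le\min(N/2,\theta)$. In all cases,
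$$L\sigma=r(\theta+1)/(r+\theta)\ge r/2.$$

Call urn $i$ heavy if $\sigma u_i>2p_i$, and light otherwise. A heavy urn contributes at least $L\sigma u_i/6$ to $\Psi(\sigma)$. So the fraction $b$ of balls in heavy urns satisfies $L\sigma b\le6\psi$ and $rb\le12\psi\le1/2$.

Match each ball in a heavy urn with a different ball in a light urn, and move it to its partner's urn. The resulting state $x'=Nu'$ has $u_i'=0$ for heavy urns and $u_i\le u_i'\le2u_i$ for light urns. Keeping the same $r$ balls in both states shows $\|Q_r(x,\cdot)-Q_r(x',\cdot)\|_{\rm TV}\le rb\le12\psi$. Moreover,
$$\sigma^2h_1(x')\le L\sigma^2\sum_{\rm heavy}p_i+2L\sigma^2\sum_{\rm light}\frac{(u_i-p_i)^2+u_i(u_i'-u_i)}{p_i}\le5L\sigma b+6\psi\le36\psi.$$
Now use the chi-square bound, $\beta_k(r,N)\le\sigma^k$, and Proposition 3.8(i):
$$4\|Q_r(x',\cdot)-\pi\|_{\rm TV}^2\le\sum_{k=1}^r\sigma^{2k}h_k(x')\le36\psi+\sum_{k\ge2}(C\sqrt\psi)^k\le C\psi.$$
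This proves (3.11). We have $Q_0(x,\cdot)=\pi$ and $\sqrt{\Psi(\sigma)}\le(1+\sigma/\rho)\sqrt{\Psi(\rho)}$. Averaging over $R$ with (3.10) gives $\delta_x(n)\le C(\sqrt{\Psi(\rho)}+\rho^2\sqrt D)$, as required.

*A variance bound.* For $H\in\mathcal H_j$, expand $H^2=\sum_{k\le2j}P_k$ with $P_k\in\mathcal H_k$. By Proposition 3.7,
$$\begin{aligned}\operatorname{Var}_xH(X_n)&=\sum_{k<2j}(\lambda_k^n-\lambda_{2j}^n)P_k(x)+(\lambda_{2j}^n-\lambda_j^{2n})H(x)^2\\&\le\sum_{k<2j}\rho^kP_k(x)_+.\end{aligned} \tag{3.12}$$

*Lower bound from the mean.* Write $\Psi=\Psi(\rho)$ and $\Phi=\Phi_x(\rho)$. Put
$$v_i=\frac{\rho(u_i-p_i)}{p_i+\rho u_i},\qquad\bar v=v-p(v),\qquad H(y)=\langle y/N,\bar v\rangle.$$
Then $\mathrm E_xH(X_n)=\Psi/L$. For $p$-centered vectors $v^1,v^2,v^3$, the Dirichlet-multinomial third moment is
$$\mathrm E_\pi\prod_{j=1}^3\langle X/N,v^j\rangle=\frac\kappa L\,p(v^1v^2v^3),\qquad\kappa=\frac{2N+\theta}{N(\theta+2)}\le\frac2L.$$
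Hence $P_0=p(\bar v^2)/L$ and $P_1(x)=\kappa\langle u-p,\bar v^2\rangle$. By (3.12), the variances of $H$ under $K_x^n$ and $\pi$ are at most
$$\frac{p(\bar v^2)+2\rho\,u(\bar v^2)}L\le\frac{5(p+\rho u)(v^2)}L=\frac{5\Psi}{L^2}.$$
Lemma 2.1 gives $\delta_x(n)\ge\Psi/(\Psi+20)$. This proves the theorem if $\Psi\ge\Phi^{1/8}$.

*Lower bound from the fluctuations.* It remains to treat large $\Phi$ with $\Psi<\Phi^{1/8}$. Then $\rho^4D\ge\Phi/2$, so $D$, $L\rho$, $N$ and $\theta$ are all large.

Group the urns greedily, closing a group once its $p$-mass reaches $1/L_0$. Each closed group contributes between $1$ and $3$ to $D$, and the remainder contributes at most $2$. Merge the remainder, and one group if necessary, into another group. We obtain $2q$ groups of mass at least $1/L_0$, with $cD\le2q\le D$.

The group counts form a chain of the same type, with the same $L$ and $\lambda_k$. Grouping increases neither $\delta_x(n)$ nor, by Cauchy–Schwarz, $\Psi$. We work with the grouped chain, retaining the original value of $\Phi$. Thus $\rho^4q\asymp\Phi$.

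Put $\Lambda=\rho^2h_1(x)$. Since $Lp_i\ge1$, we have $\rho u_i/p_i\le1+\sqrt\Lambda$. Therefore
$$\frac\Lambda{2+\sqrt\Lambda}\le\Psi\le\Lambda, \tag{3.13}$$
and so $1+\Lambda\le C\Phi^{1/4}$. As $\rho^2q\ge c\Phi$, the function $H$ of Proposition 3.8(ii) satisfies $H(x)\le-q/8$. By (3.10), $\lambda_2^n\ge\frac13(\rho-1/L)^2\ge\rho^2/12$. Thus
$$(\mathrm E_xH(X_n))^2\ge c\rho^4q^2\ge cq\Phi.$$
By (3.12) and Proposition 3.8,
$$\operatorname{Var}_xH(X_n)\le(\mathrm E_\pi H^4)^{1/2}\sum_{k=0}^3\rho^k\sqrt{h_k(x)}\le Cq(1+\Lambda)^{3/2}\Phi^{1/2}\le Cq\Phi^{7/8}.$$
Also $\mathrm E_\pi H=0$ and $\operatorname{Var}_\pi H\le Cq$. Lemma 2.1 gives $1-\delta_x(n)\le C\Phi^{-1/8}$. ∎

**Corollary 3.10.** *Let $\lambda>0$ and $0<\varepsilon\le1/4$. Both $t_x(\varepsilon)$ and $t_x(1-\varepsilon)$ are within $1+C\log(1/\varepsilon)/\log(1/\lambda)$ of $\min\{n:\Phi_x(\lambda^n)\le1\}$. If $Lp_i\ge1$ for all $i$, this time may be replaced by*
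$$\frac{\log\max\{h_1(x),\sqrt d\}}{2\log(1/\lambda)}.$$

*Proof.* Use Theorem 3.9 and the inequality $\Phi_x(\rho\rho')\le\rho'\Phi_x(\rho)$ for $\rho'\le1$. Under the additional assumption, $D=d$ and (3.13) holds. ∎

### 3.3. The generalized Ehrenfest urn model

This chain removes $s$ uniformly chosen balls and redistributes them independently according to $p$. It is the limit of the down–up chain as $\theta\to\infty$. The state space is finite, the stationary laws converge, and our constants do not depend on $\theta$. Passing to the limit gives the following.

**Theorem 3.11.** *Theorem 3.9 and Corollary 3.10 hold for the Ehrenfest chain, with $L=N$ and $\lambda=1-s/N$.*

**Example.** Take $s=1$, uniform $p$, and $d$ dividing $N$. From a single occupied urn the mixing time is $\frac N2\log(Nd)+O(N)$. From equal counts it is $\frac N4\log d+O(N)$. This is also the Moran chain with $M=\mathbf1p$, for which $\tau\le2$ and equal counts give $T_x=0$. So the term $N\tau\log d$ in (3.8) cannot be reduced.

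## 4. Discussion

For the reversible chains of [11], the mixing time is now determined from every starting point to within a bounded number of relaxation times. For general mutation, the window bound (3.7) is uniform in all parameters, and (3.8) locates the window to the same accuracy when $d$ is bounded.

We do not obtain an explicit location to that accuracy for arbitrary $M$ and unbounded $d$. Proposition 3.6 shows that samples of growing size then matter. We have not optimized the constants or the exponent $1/8$, so (1.1) may remain numerically better for small populations.

## Appendix

**Lemma A.1.** *Let $\alpha>0$ and $0<\zeta<1$. Let $m_j$ be the orthonormal Meixner polynomials for the negative binomial law $(1-\zeta)^\alpha\alpha_{(y)}\zeta^y/y!$. Put $a=\alpha\zeta$ and $\eta=((1-\zeta)y-a)/\sqrt a$. Then $m_1(y)=\eta$, and for all $y\in\mathbb N_0$ and $j\ge1$,*
$$m_j(y)^2\le C^j(\min(1,a)+\eta^2)(1+\eta^2)^{j-1}.$$

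*Proof.* Write $G(z)=(1+z)^y(1+\zeta z)^{-y-\alpha}=\sum_jg_j(y)z^j$. Summing over $y$ gives $\mathrm E[G(z)G(z')]=(1-\zeta zz')^{-\alpha}$. Thus
$$m_j^2=\frac{j!\,g_j^2}{\prod_{i=0}^{j-1}(a+i\zeta)}\le\frac ja\Big(\frac j{a+j\zeta}\Big)^{j-1}g_j^2. \tag{A.1}$$
Put $b=(1-\zeta)y$ and $v=(1-\zeta)z/(1+\zeta z)$, so that $G=(1+v)^y(1+\zeta z)^{-\alpha}$.

Suppose $a\ge1$. The inequality $\log|1+v|\le\operatorname{Re}v+|v|^2/2$ gives, for $|\zeta z|\le1/2$,
$$\log|G(z)|\le|b-a||z|+(4b+a)|z|^2.$$
Here $b\le a(1+|\eta|)$. On the circle of radius $R=\sqrt{j/(a+j\zeta)}\,/(2+2|\eta|)$, the right side is at most $2j$. Cauchy's estimate and (A.1) give $m_j^2\le(1+j)e^{4j}(2+2|\eta|)^{2j}$.

Suppose $a<1$, and put $B=a+b$. The coefficients of $G$ are bounded in absolute value by those of $\exp(Bz/(1-\zeta z))$. With $R=j/(2B+2j\zeta)$, this gives $|g_j|R^j\le e^{2BR}-1\le2BRe^j$. Hence
$$m_j^2\le4je^{2j}\frac{B^2}a\left(\frac{4(B+j\zeta)^2}{j(a+j\zeta)}\right)^{j-1}.$$
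Finally, $(B+j\zeta)^2/(a+j\zeta)\le B^2/a+j\zeta$ and $B^2/a\le8a+2\eta^2$. ∎

**Proof of Proposition 3.8.** Put $\zeta=N/(N+\theta)$. Under $\nu$, let the $Y_i$ be independent negative binomials with parameters $(\alpha_i,\zeta)$. Their sum $m$ is negative binomial with parameters $(\theta,\zeta)$, mean $N$ and variance $N^2/L_0$. Given $m$, the law of $Y$ is $\pi_m$. In the notation of Lemma A.1, $a_i=L_0p_i$ and $\sum_i\eta_i(x_i)^2\le h_1(x)$.

(i) By (3.9), any $H\in\mathcal H_k$ equals $S_{N,k}\phi$ for some $\phi\in\mathcal H_k^k$. Extend it to all levels by
$$\tilde H(y)=\frac{m_{[k]}}{N_{[k]}}S_{m,k}\phi(y),\qquad m=\sum_iy_i,$$
with value zero if $m<k$. This is a polynomial in $y$ of degree at most $k$. It is orthogonal to lower degrees on every level, hence under $\nu$. Since $\|S_{m,k}\phi\|^2=\beta_k(k,m)\|\phi\|^2$,
$$\frac{\mathrm E_\nu\tilde H^2}{\mathrm E_\pi H^2}=\frac{\mathrm E[m_{[k]}(\theta+m)_{(k)}]}{N_{[k]}(\theta+N)_{(k)}}=\frac{\theta_{(2k)}}{\theta^{2k}}\,\frac{N^k}{N_{[k]}}\,\frac{(\theta+N)^k}{(\theta+N)_{(k)}}\le18^k.$$
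Expand $\tilde H$ in products of Meixner polynomials of total degree $k$. Cauchy–Schwarz gives
$$h_k(x)\le18^k\sum_{j_1+\dots+j_l=k}s_{j_1}\cdots s_{j_l},\qquad s_j=\sum_im_{i,j}(x_i)^2,$$
where the first sum runs over the $2^{k-1}$ compositions of $k$.

We have $s_1\le h_1(x)$. Separating $\eta_i^2\le1$ from $\eta_i^2>1$ in Lemma A.1 gives $s_j\le C^j(D+(1+h_1(x))^j)$ for $j\ge2$. On expanding the products, each factor $D$ comes from a part of size at least two. This proves (i).

(ii) Split the urns into $q$ pairs. For a pair $\{i,j\}$, put
$$H_{ij}(y)=\frac{(1-\zeta)^2}{\zeta(\alpha_i^{-1}+\alpha_j^{-1})}\left[\frac{y_i(y_i-1)}{\alpha_i(\alpha_i+1)}-\frac{2y_iy_j}{\alpha_i\alpha_j}+\frac{y_j(y_j-1)}{\alpha_j(\alpha_j+1)}\right].$$
Let $H$ be the sum over the pairs. It has the form $m_{[2]}S_{m,2}\phi$, and conditioning on the first of two draws shows $U_{1,2}\phi=0$. So $H\in\mathcal H_2^m$ for every $m\ge2$, and the same holds for each $H_{ij}$.

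With $w_i=\alpha_j/(\alpha_i+\alpha_j)$ and $w_j=1-w_i$, substitution gives
$$H_{ij}=(\sqrt{w_i}\,\eta_i-\sqrt{w_j}\,\eta_j)^2-\sum_{l\in\{i,j\}}\frac{w_l\alpha_l}{\alpha_l+1}\Big(1+\frac{\eta_l}{\sqrt{a_l}}\Big)\Big(1+\frac{\zeta\eta_l}{\sqrt{a_l}}\Big).$$
Here $\alpha_l\ge a_l\ge1$. The product of the last two factors is nonnegative and at least $\frac12-2\eta_l^2$. Hence
$$H_{ij}\le2(\eta_i^2+\eta_j^2)-\tfrac14,\qquad|H_{ij}|\le C(1+\eta_i^2+\eta_j^2).$$
The first inequality gives the required bound on $H(x)$.

For $k\ge2$, the $k$th cumulant of $Y_i$ is $\alpha_i\sum_{l\ge1}l^{k-1}\zeta^l\le(k-1)!\,a_i/(1-\zeta)^k$. Since $a_i\ge1$, it follows that $\mathrm E_\nu\eta_i^8\le C$. The $H_{ij}$ are independent and centered under $\nu$, so $\mathrm E_\nu H^4\le Cq^2$.

The standardized sum $m$ likewise has bounded fourth moment, which implies $\nu(m\le N)\ge c$. Chebyshev's inequality gives $\nu(m<N/2)\le4/L_0$. Thus $\nu(N/2\le m\le N)\ge c$ for large $L_0$. For such $m$, Jensen's inequality applied to $S_{N,2}\phi=S_{N,m}S_{m,2}\phi$ gives $\mathrm E_\pi H^4\le C\,\mathrm E_{\pi_m}H^4$. Average over these $m$. ∎

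**Proof of Proposition 3.6.** The idea is that the leaves of a tree can reveal more about its root than linear statistics do, as in [15].

By [14], there are arbitrarily large 6-regular Cayley graphs on $d$ vertices, with girth $g\asymp\log d$, whose simple random walk $M$ has all nontrivial eigenvalues of modulus at most $\sqrt5/3$. Put $l=\lfloor g/20\rfloor$ and $N=l^2$. Then $\tau\asymp l$. Call $Nl$ steps a *period*. A lineage makes a $\mathrm{Binomial}(Nl,1/N)$ number of moves in a period. Given the genealogy, species evolve by independent random walk steps along its branches.

*Small samples mix.* Run the chain for $k$ stretches of $B'$ periods each. The $k$ sampled lineages have no merger in at least one stretch. Except with probability $k^2e^{-B'l/8}$, each lineage makes at least $B'l/2$ moves in every stretch. Their species at the end of the merger-free stretch are then within $k\sqrt d(\sqrt5/3)^{B'l/2}$ of independent uniform variables, whatever the start. A large constant $B'$ gives the assertion.

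*The population does not mix.* Fix $J$, start with all individuals at a vertex $o$, and run for $J$ periods. Below, "with high probability" refers to $l\to\infty$.

Trace $\lfloor al\rfloor$ lineages backward through one period, where $0<a\le1/10$ is fixed. Each pair merges with probability $2/N^2$ per step. Comparison with binomial variables gives, with high probability:

- at most $2a^2l$ mergers in all, so at least half of the lineages remain unmerged;
- at least $a^2l/5$ mergers between two previously unmerged lineages;
- at most $8a^4l$ mergers between two previously merged lineages.

So at least $a^2l/10$ ancestors have two or more of these lineages as descendants. Iterate $J$ times. With high probability the genealogy contains a complete binary tree of depth $J$, with leaves in the final population, whose branch points of height $j$ lie in the $j$th period from the end. With high probability no lineage makes more than $2l$ moves in a period, so each edge of this tree carries at most $4l$ moves.

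Choose such a tree using only the genealogy, and lift its walks to the 6-regular covering tree. By symmetry, the distance from a branch point to the geodesic joining its two children has a geometric tail. With high probability all these distances are at most $\sqrt l$.

Let $W_0$ be the set of species in the final population. Let $W_{j+1}$ be the union of all geodesics of length at most $9l$ with endpoints in $W_j$. These geodesics are unique because $9l<g/2$. In a tree, moving the endpoints of a geodesic by at most $b$ moves it by at most $b$ in Hausdorff distance. By induction, each branch point of height $j$ is within $j\sqrt l$ of $W_j$. Hence $o$ is within $3l$ of $W_J$ with high probability.

On the other hand, $|W_{j+1}|\le(9l+1)|W_j|^2$, so $|W_J|\le l^{O(1)}$ for every configuration. A ball of radius $3l$ has at most $2\cdot5^{3l}$ vertices, while $d\ge5^{9l}$. Since $\pi$ is invariant under the transitive group action, the same event has $\pi$-probability at most $l^{O(1)}5^{-6l}$. Therefore $\delta_x(JNl)\to1$ for every fixed $J$. ∎

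## References

1. Aldous, D., Lovász, L. and Winkler, P. (1997). Mixing times for uniformly ergodic Markov chains. *Stochastic Process. Appl.* **71**.
2. Barbour, A. D., Brightwell, G. and Luczak, M. (2025). Convergence to equilibrium for density dependent Markov jump processes. arXiv:2505.12926.
3. Caddeo, P. and Lubetzky, E. (2025). The noisy voter model with general initial conditions. arXiv:2507.16188.
4. Corujo, J. (2023). On the spectrum and ergodicity of a neutral multi-allelic Moran model. arXiv:2010.08809.
5. Cox, J. T., Peres, Y. and Steif, J. E. (2016). Cutoff for the noisy voter model. *Ann. Appl. Probab.* **26** 917–932.
6. Diaconis, P. and Freedman, D. (1980). Finite exchangeable sequences. *Ann. Probab.* **8** 745–764.
7. Diaconis, P., Graham, R. L. and Morrison, J. A. (1990). Asymptotic analysis of a random walk on a hypercube with many dimensions. *Random Structures Algorithms* **1** 51–72.
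8. Diaconis, P. and Griffiths, R. (2018). Reproducing kernel orthogonal polynomials on the multinomial distribution. arXiv:1802.07122.
9. Donnelly, P. and Kurtz, T. G. (1996). A countable representation of the Fleming–Viot measure-valued diffusion. *Ann. Probab.* **24**.
10. Fulman, J. (2009). Commutation relations and Markov chains. *Probab. Theory Related Fields* **144**.
11. Khare, K. and Mukherjee, N. (2013). Convergence analysis of some multivariate Markov chains using stochastic monotonicity. *Ann. Appl. Probab.* **23** 811–833.
12. Khare, K. and Zhou, H. (2009). Rates of convergence of some multivariate Markov chains with polynomial eigenfunctions. *Ann. Appl. Probab.* **19** 737–777.
13. Levin, D. A. and Peres, Y. (2017). *Markov Chains and Mixing Times*, 2nd ed. Amer. Math. Soc.
14. Lubotzky, A., Phillips, R. and Sarnak, P. (1988). Ramanujan graphs. *Combinatorica* **8** 261–277.
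15. Mossel, E. (2001). Reconstruction on trees: Beating the second eigenvalue. *Ann. Appl. Probab.* **11**.
16. Nestoridi, E. and Olesker-Taylor, S. (2020). Limit profiles for reversible Markov chains. arXiv:2005.13437.
17. Pedrotti, F. and Salez, J. (2026). The local product condition implies cutoff. arXiv:2607.05345.
18. Tavaré, S. (1984). Line-of-descent and genealogical processes, and their applications in population genetics models. *Theoret. Population Biol.* **26**.
19. Walkup, D. W. (1976). Pólya sequences, binomial convolution and the union of random sets. *J. Appl. Probab.* **13** 76–85.
20. Wilson, D. B. (2004). Mixing times of lozenge tiling and card shuffling Markov chains. *Ann. Appl. Probab.* **14** 274–325.
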